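\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\allowdisplaybreaks

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Fact}[Thm]{Fact}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\newcommand\de{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\In}{\operatorname{in}}

\title{The Fulton-MacPherson operad as an explicit W-construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

In this note we exhibit the Fulton-MacPherson operad $F_n$ as a Boardman-Vogt construction \cite{BV} by means of a formula. For every $n$ we obtain two $O(n)$-equivariant isomorphisms of topological operads
$$WF_n\cong F_n \qquad\text{and}\qquad WK_n\cong F_n,$$
where $K_n$ is the Kontsevich operad. We also determine which compact operads are isomorphic to their own $W$-construction, and which operads $P$ satisfy $WP\cong F_n$.

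The existence of an equivariant isomorphism $F_n\cong WF_n$ is due to Salvatore \cite{Sal}. His proof depends on the choice of a collar in each arity, and he remarks that by joint work with Ching it can be made piecewise algebraic. Chen, Malin and Salvatore \cite{CMS} extended the isomorphism to manifold operads with equivariant collars. The problem of writing down a formula was raised by Barber \cite{Barber}, who solved it for $n=1$. The operad $K_1$ is the associative operad, and $WK_1\cong F_1$ is the classical cubical subdivision of the associahedra. A description of $F_2$ by trees labelled with cacti is given in \cite{Sal2}. For $n\geq 2$ we know of no earlier comparison between $WK_n$ and $F_n$ beyond the weak equivalence that follows from \cite{Sinha}.

\medskip

All operads are indexed by finite sets and are reduced: there is no operation of arity $0$, and the unit is the only one of arity $1$. A {\em nested tree} on a finite set $I$ is a family $T$ of non-empty subsets of $I$, containing $I$ and the singletons, any two of which are nested or disjoint. The singletons are the leaves and the other members are the vertices. For a vertex $A$, let $\In(A)$ be the partition of $A$ into the maximal smaller members of $T$. A vertex $A\neq I$ also names the internal edge that leaves it, and $l(T)$ is the number of these edges. For an operad $P$ we put $P(T)=\prod_A P(\In(A))$.

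Let $V=\R^n$. For $|S|\geq 2$ let $\Sp(S)$ be the sphere of non-constant maps $S\to V$ modulo translations and positive dilations, and let $C(S)\subset \Sp(S)$ consist of the injective maps. The space $F_n(I)$ is the closure of $C(I)$ in the product of the spheres $\Sp(S)$, $S\subset I$. We write its points as $u=(u^S)$. Given $u\in F_n(I/A)$ and $v\in F_n(A)$, the coordinate $(u\circ_A v)^S$ is $v^S$ if $S\subset A$. Otherwise it is pulled back from the coordinate of $u$ at the image of $S$ in $I/A$. We use the following standard properties \cite{GJ,Sinha,LV,CS}.

\begin{Fact}\label{ft}
The space $F_n(I)$ is a compact smooth manifold with corners, with interior $C(I)$. The coordinates $u^S$ are smooth, and those with $|S|\leq 3$ already define a smooth embedding. The compositions $F_n(T)\to F_n(I)$ are smooth embeddings. As an operad of sets, $F_n$ is freely generated by the sets $C(I)$.
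\end{Fact}

The {\em Kontsevich operad} $K_n$ \cite{Kon,Sinha2} is the quotient of $F_n$ that retains only the coordinates with $|S|=2$, that is, the directions between pairs of points. It contains the associative operad, so it is not free.

\medskip

The space $WP(I)$ is glued from the {\em pieces} $P(T)\times[0,1]^{l(T)}$. A point of a piece has a label $u_A$ at each vertex and a length $t_A$ on each internal edge. An edge of length $0$ may be contracted by composing the labels at its ends, so each point has a unique representative with positive lengths. Composition in $WP$ is grafting along a new edge of length $1$. Thus $WP$ is freely generated, as an operad of sets, by the trees with all lengths less than $1$. Composing all the labels gives an operad map $\epsilon:WP\to P$. If the spaces of $P$ are compact Hausdorff then so are those of $WP$, because the gluing relation is closed.

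\begin{Thm}\label{main}
Let $P$ be either $K_n$ or $F_n$. The formulas of Definition \ref{formula} give an isomorphism of topological operads
$$\alpha:WP\cong F_n .$$
It commutes with all linear isometric embeddings $\R^n\to\R^{n'}$, so in particular it is $O(n)$-equivariant, and it is semi-algebraic on each piece. For $P=F_n$ its restriction to each piece $F_n(T)\times[0,1]^{l(T)}$ is a smooth embedding.
\end{Thm}

Proposition \ref{sharp} will show that no larger subgroup of $GL_n(\R)$ is possible, apart from the positive scalars, which act trivially.

For the general statement, let $\de M(I)$ be the set of decomposable operations of an operad $M$, and suppose that a group $G$ acts on $M$ by automorphisms. We call $M$ {\em collared} if it is free as an operad of sets and, for each $I$, there is a $G\times\Sigma_I$-equivariant embedding $\kappa:[0,1]\times\de M(I)\to M(I)$ such that $\kappa(0,x)=x$ and $\kappa([0,1)\times \de M(I))$ is open. We call $M$ a {\em manifold operad} if it is free as an operad of sets and each $M(I)$ is a compact topological manifold with boundary $\de M(I)$. This is the notion of \cite{CMS} without the condition on dimensions. We write $M^+(I)=M(I)\cup([0,1]\times\de M(I))$ for $M(I)$ with an external collar. A subset of a $d$-manifold is {\em cellular} if it is the intersection of a sequence of closed $d$-balls, each contained in the interior of the previous one.

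\begin{Thm}\label{general}
Let $M$ and $P$ denote operads of compact Hausdorff spaces.
\begin{itemize}
\item[(a)] Let any group $G$ act on $M$. The following are equivalent: $M$ is collared; $M\cong WM$ equivariantly; $M\cong WP$ equivariantly for some $G$-operad $P$.
\item[(b)] Let $M$ be a manifold operad, and let the symmetric groups act freely on $M$ and $P$. Then $WP\cong M$ if and only if each $WP(I)$ is locally polyhedral and there is an operad map $q:M\to P$ whose fibres are cellular in the manifolds $M^+(I)$.
\end{itemize}
\end{Thm}

Part (a) removes the manifold hypothesis from the result of \cite{CMS} and shows that its collar hypothesis is necessary. Part (b) describes all solutions of $WP\cong F_n$, since $P(I)$ is an equivariant retract of $WP(I)$. Its first condition is automatic when $P$ is semi-algebraic, because then $WP(I)$ is semi-algebraic \cite{Brum}, hence triangulable.

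\medskip

The geometric idea behind Theorem \ref{main} is best seen from the inverse map. Give the points of a configuration a weight that grows with time. When a group of points is close enough together compared to its weights, replace it by its barycentre, and continue. The history of these fusions is a tree with edge lengths. We measure closeness by a convex body, chosen so that the shapes a group can have at its moment of fusion form exactly a copy of a space of $P$. For $P=K_n$ this notion of closeness is the one used in statistics for sum-of-norms clustering \cite{HJBV,CGR,JVZ,DM}. We change the way the weights grow, so that a cluster formed long ago behaves as a single point. This is what makes the map operadic. Weighted barycentres are used for a related purpose in \cite{CS}.

\medskip

Until Theorem \ref{main} is proved we write $F=F_n$, and $(P,p)$ stands for $(K_n,2)$ or $(F_n,3)$. In both cases $P(I)$ is the closure of the image of $C(I)$ in the product of the spheres $\Sp(S)$ with $|S|\leq p$. For $J=(j_1,\dots,j_p)\in I^p$ and $y\in V^I$ put
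$$N_J(y)=\Big(\sum_{a<b}|y_{j_a}-y_{j_b}|^2\Big)^{1/2}.$$
If $J$ is not constant and $S$ is its set of entries, then $N_J$ is a Euclidean norm on $V^S/V$. For $u\in P(I)$ choose a representative $y$ of $u^S$ and set
$$g_J(u)=\frac{1}{N_J(y)}\sum_{b=2}^p(y_{j_1}-y_{j_b})\in V,\qquad \ell_J(u)=dN_J(y).$$
We regard $\ell_J(u)$ as a linear form on $V^I$. It satisfies $\ell_J(u)\leq N_J$ and it determines $u^S$. For constant $J$ we set $g_J=0$ and $\ell_J=0$.

Given {\em weights} $r\in(0,\infty)^I$, write $r_J=r_{j_1}\cdots r_{j_p}$ and $\langle x,y\rangle_r=\sum_i r_i\langle x_i,y_i\rangle$. Barycentres are always taken with respect to the weights, and $\bar x_S$ is the barycentre of $x|_S$. Define $\Gamma^r:P(I)\to V^I$ by
$$\Gamma^r(u)_i=\sum_{J:\ j_1=i} r_{j_2}\cdots r_{j_p}\,g_J(u).$$
For $P=K_n$ this is $\sum_{j\neq i} r_ju_{ij}$, where $u_{ij}$ is the unit vector pointing from $j$ to $i$. The map $\Gamma^r$ is homogeneous of degree $p-1$ in $r$. Since $N_J$ is symmetric in the entries of $J$,
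\begin{equation}\label{pair}
\langle\Gamma^r(u),w\rangle_r=\frac1p\sum_J r_J\,\ell_J(u)(w)\qquad(w\in V^I).
\end{equation}
In particular $\Gamma^r(u)$ has barycentre $0$. Let $\pi$ be a partition of $I$, with weights $\bar r_A=\sum_{i\in A}r_i$, and let $u$ be the composite of $v\in P(\pi)$ with elements $v_A\in P(A)$. Separating the tuples contained in a block from the others gives
\begin{equation}\label{comp}
\Gamma^r(u)_i=\Gamma^{\bar r}(v)_A+\Gamma^{r|A}(v_A)_i\qquad(i\in A\in\pi).
\end{equation}

\begin{Def}\label{formula}
Let $\omega=(T,(u_A),(t_A))$ be a point of a piece of $WP(I)$. For a leaf $B$ put $t_B=1$, $m_B=1$ and $x^B=0$. Working from the leaves to the root, define a mass $m_A$ for each internal edge and a map $x^A:A\to V$ for each vertex by
\begin{align*}
m_A^{p-1}&=t_A+(1-t_A)\Big(\sum_{B\in\In(A)}m_B\Big)^{p-1},\\
x^A_i&=\Gamma^{m}(u_A)_B+(1-t_B)\,x^B_i\qquad(i\in B\in\In(A)),
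\end{align*}
where $\Gamma^m$ uses the weights $(m_B)_{B\in\In(A)}$. The coordinate $\alpha(\omega)^S$ is the class of $x^A|_S$, where $A$ is the smallest vertex containing $S$.
\end{Def}

When all internal lengths are less than $1$, we will see that $\alpha(\omega)$ is simply the configuration $x^I$. For example, take $P=K_1$, the order $1<2<3$, and an edge $\{1,2\}$ of length $t$. Then $x^I=(t-2,-t,2-t)$.

\medskip

To analyse $\alpha$ we need some convex geometry. For $\emptyset\neq S\subset I$ put
$$\phi_S=\frac1p\sum_{J\in S^p}r_JN_J,\qquad Z_S=\{z\in V^S:\ \langle z,y\rangle_r\leq\phi_S(y)\text{ for all }y\in V^S\}.$$
The seminorm $\phi_S$ on $V^S$ vanishes exactly on the constants. So $Z_S$ is the unit ball of a norm on the space of maps $S\to V$ with barycentre $0$. For $x\in V^I$ let $\nu_S(x,r)$ be the norm of $x|_S-\bar x_S$. It depends continuously on the restrictions of $x$ and $r$ to $S$, and
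\begin{equation}\label{hom}
\nu_S(x,ar)=a^{1-p}\,\nu_S(x,r)\qquad(a>0).
\end{equation}
Borrowing the terms of \cite{DM}, we call $S$ {\em cohesive} if $\nu_S(x,r)\leq1$, and we call $(x,r)$ {\em shattered} if only the singletons are cohesive.

The subdifferential of $\phi_I$ at $y\in V^I$, with respect to $\langle\ ,\ \rangle_r$, is the face
$$Z(y)=\{z\in Z_I:\ \langle z,y\rangle_r=\phi_I(y)\}$$
of $Z_I$. Let $\pi$ be the partition into level sets of $y$, and let $v\in P(\pi)$ be the class of the induced injective map $\pi\to V$. The function $\phi_I-\sum_{A\in\pi}\phi_A$ is smooth near $y$, and its gradient at $y$ takes the value $\Gamma^{\bar r}(v)_A$ on $A$. Hence
\begin{equation}\label{face}
Z(y)=\{z\in V^I:\ z|_A\in\Gamma^{\bar r}(v)_A+Z_A\text{ for all }A\in\pi\}.
\end{equation}

For $x\in V^I$, the function $E(y)=\frac12\|x-y\|_r^2+\phi_I(y)$ is strictly convex and proper. Its unique minimizer is characterized by $x-y\in Z(y)$. We call the level sets of the minimizer the {\em clusters} of $(x,r)$. For $p=2$ the first two parts of the next lemma are contained in \cite{CGR,JVZ,DM}.

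\begin{Lem}\label{clusters}
\leavevmode
\begin{itemize}
\item[(i)] Each cluster is cohesive, and each cohesive set lies in a cluster.
\item[(ii)] Let $\pi$ be a partition of $I$ into cohesive sets, and let $\bar x=(\bar x_A)_{A\in\pi}$. The clusters of $(x,r)$ are the preimages of the clusters of $(\bar x,\bar r)$.
\item[(iii)] If $\nu_S(x,r)\leq1$ and $r'_i>r_i$ for all $i\in S$, then $\nu_S(x,r')<1$.
\end{itemize}
\end{Lem}
\begin{proof}
(i) Let $y$ be the minimizer. The first claim follows from $x-y\in Z(y)$ and (\ref{face}). Let $S$ be cohesive, and let $y'$ be obtained from $y$ by replacing its values on $S$ with $\bar y_S$. Group the tuples $J\notin S^p$ according to their image in $(I/S)^p$, and apply Jensen's inequality to each group. This gives $\phi_I(y)\geq\phi_I(y')+\phi_S(y)$. Since $y-y'$ is supported on $S$ and has barycentre $0$,
$$\langle x-y',y-y'\rangle_r=\langle x|_S-\bar x_S,\,y|_S\rangle_r\leq\phi_S(y).$$
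Together these inequalities give $E(y)\geq E(y')+\frac12\|y-y'\|_r^2$, so $y=y'$.

(ii) By (i) the minimizer is constant on the blocks of $\pi$. On such maps $E$ differs by a constant from the corresponding function for $(\bar x,\bar r)$.

(iii) We may assume $S=I$. Choose $a>1$ such that $r''=r'/a$ still exceeds $r$ in each entry. Add to each $i\in I$ a twin with position $x_i$ and weight $r''_i-r_i$. In the enlarged system the set $I$ and the pairs of twins are cohesive, so by (i) there is a single cluster. Merging the twins, (ii) shows that $(x,r'')$ has a single cluster. Thus $\nu_I(x,r'')\leq1$, and (\ref{hom}) gives $\nu_I(x,r')<1$.
\end{proof}

\begin{Lem}\label{extreme}
For $|I|\geq2$ the map $\Gamma^r$ is a bijection from $P(I)$ onto
$$Y_I=\{z\in Z_I:\ \nu_S(z,r)\geq1\text{ whenever }|S|\geq2\}.$$
\end{Lem}
\begin{proof}
Let $y$ be injective and $z=\Gamma^r(y)$. By (\ref{face}) we have $z\in Z(\delta y)\subset Z_I$ for all $\delta>0$. So $\delta y$ is the minimizer associated to $z+\delta y$, and Lemma \ref{clusters}(i) gives $\nu_S(z+\delta y,r)>1$ for $|S|\geq2$. Letting $\delta\to0$ we get $z\in Y_I$. As $Y_I$ is closed, it contains $\Gamma^r(P(I))$.

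Conversely let $z\in Y_I$. Then $\nu_I(z,r)=1$, so $z\in Z(y)$ for some non-constant $y$. In the notation of (\ref{face}), the map $z|_A-\Gamma^{\bar r}(v)_A$ vanishes if $A$ is a singleton and lies in $Y_A$ otherwise. By induction on $|I|$ it has the form $\Gamma^{r|A}(v_A)$. By (\ref{comp}), $z$ is in the image of $\Gamma^r$.

For injectivity we first show that $\Gamma^r(u)$ is an extreme point of $Z_I$. Write $u$ as the composite of elements $v_A$ with the class $v$ of an injective map $\pi\to V$, where $|\pi|\geq2$. Let $y\in V^I$ be the pullback of this map. By (\ref{face}) the face $Z(y)$ is a translate of $\prod_A Z_A$. By (\ref{comp}) and induction, $\Gamma^r(u)$ is an extreme point of this face, and hence of $Z_I$.

Now suppose $\Gamma^r(u)=\Gamma^r(u')=z$. Fix $J$, and define $w\in V^I$ by $\langle w,\cdot\rangle_r=\frac1pr_J(\ell_J(u')-\ell_J(u))$. Exchanging the $J$-th terms of the two expansions (\ref{pair}) of $z$ shows that $z+w$ and $z-w$ lie in $Z_I$. Therefore $w=0$. As this holds for all $J$, we have $u=u'$.
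\end{proof}

A {\em dendrogram} on $I$ consists of a nested tree $T$, labels $u_A\in P(\In(A))$, a point $c_I\in V$, and heights $(h_A)_{A\in T}$ that vanish on the leaves and strictly increase towards the root. It determines weights $r_A(h)$, for $h\geq h_A$, and centres $c_A\in V$, by
\begin{equation}\label{dendro}
\begin{gathered}
r_{\{i\}}(h)^{p-1}=h,\qquad r_A(h)^{p-1}=h-h_A+\Big(\sum_{B\in\In(A)}r_B(h_A)\Big)^{p-1},\\
c_B=c_A+\Gamma^{r(h_A)}(u_A)_B\qquad(B\in\In(A)).
\end{gathered}
\end{equation}
Each function $r_A$ is strictly increasing and unbounded. The points $c_B$, $B\in\In(A)$, with weights $r_B(h_A)$, have barycentre $c_A$ and total weight $r_A(h_A)$.

\begin{Lem}\label{bij}
Sending a dendrogram to $(c_{\{i\}})_{i\in I}$ is a bijection from the dendrograms on $I$ to the injective maps $I\to V$.
\end{Lem}
\begin{proof}
We build a dendrogram from an injective map $x$. At each stage we have a partition $\pi$ of $I$, with points $c_B$ and weight functions $r_B$ for $B\in\pi$. We start from the singletons and $c_{\{i\}}=x_i$. By (\ref{hom}) this system is shattered for all small $h>0$.

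Suppose that the current system is shattered at some time and $|\pi|\geq2$. For large $h$ the whole set $\pi$ is cohesive, by (\ref{hom}) and Lemma \ref{clusters}(iii). So there is a first later time $h$ at which the system is not shattered. By continuity, at that time $\nu_S\geq1$ for all $S\subset\pi$ with $|S|\geq2$. For each cluster with at least two elements, let its union $A$ be a vertex of height $h$, and let $c_A$ be its barycentre. By Lemma \ref{extreme} there is a unique label $u_A$ satisfying (\ref{dendro}). Replace the cluster by the point $c_A$ with weight function $r_A$. By Lemma \ref{clusters}(i) and (ii) the new system is shattered at time $h$, and we continue. The process ends with a dendrogram that is sent to $x$.

It remains to show that any dendrogram has injective $x=(c_{\{i\}})$, and that the process applied to $x$ recovers it. Let $0=h_0<h_1<\dots<h_s$ be its distinct heights. Let $\sigma_j(h)$ be the system of points $c_B$ with weights $r_B(h)$, where $B$ runs over the maximal members of $T$ of height at most $h_j$. The system $\sigma_s(h_s)$ has one point, so it is shattered.

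Assume that $\sigma_j(h_j)$ is shattered, with $j\geq1$. By Lemma \ref{extreme} the sets $\In(A)$ with $h_A=h_j$ are cohesive in $\sigma_{j-1}(h_j)$. Merging them gives $\sigma_j(h_j)$, so by Lemma \ref{clusters}(ii) they are exactly the clusters with more than one element. Every subset $S$ of $\sigma_{j-1}(h_j)$ with $|S|\geq2$ has $\nu_S\geq1$. This follows from Lemma \ref{extreme} if $S$ lies in a cluster, and from Lemma \ref{clusters}(i) otherwise. By Lemma \ref{clusters}(iii), $\sigma_{j-1}(h)$ is then shattered for all positive $h\in[h_{j-1},h_j)$.

By descending induction these statements hold for all $j\geq1$. The case $j=1$ shows that $x$ is injective, since two coincident points are cohesive. They also show that the process performs its fusions exactly at the times $h_j$, and along the sets $\In(A)$. So it returns the given dendrogram.
\end{proof}

Let $\omega$ be as in Definition \ref{formula}, with all internal lengths less than $1$. Choose $c_I\in V$ and $h_I>0$, and put $h_B=(1-t_B)h_A$ for $B\in\In(A)$. The formulas (\ref{dendro}) make sense even if some lengths vanish. Induction from the leaves gives $r_B(h_A)^{p-1}=h_Am_B^{p-1}$ for $B\in\In(A)$. Hence $\Gamma^{r(h_A)}(u_A)=h_A\Gamma^m(u_A)$, and
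\begin{equation}\label{link}
c_{\{i\}}=c_I+h_I\,x^I_i .
\end{equation}
The dendrograms correspond bijectively to the triples $(\omega,c_I,h_I)$ in which all internal lengths of $\omega$ lie in $(0,1)$.

\begin{Prop}\label{welldef}
The map $\alpha:WP(I)\to F(I)$ is well defined, continuous, semi-algebraic on each piece, and natural for bijections of $I$ and linear isometric embeddings of $V$.
\end{Prop}
\begin{proof}
If $t_B=0$ then $m_B$ is the sum of the masses over $\In(B)$. So contracting $B$ changes no other mass, and by (\ref{comp}) it does not change $x^I$. Together with (\ref{link}) and Lemma \ref{bij}, this shows that $x^I$ is injective whenever all internal lengths are less than $1$.

If $t_B=1$ then $m_B=1$, and $x^B$ enters the recursion with coefficient $0$. Therefore:
\begin{itemize}
\item[$(*)$] if $t_B=1$ and $A$ is a vertex not contained in $B$, then $x^A$ is pulled back from the corresponding map for the tree in which $B$ is replaced by a leaf.
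\end{itemize}
Given any $\omega$ and a vertex $A$, take the subtree with root $A$ and replace its maximal edges of length $1$ by leaves. By $(*)$ and the first paragraph, $x^A_i\neq x^A_j$ whenever $i$ and $j$ lie in different blocks of $\In(A)$. So the map $x^A|_S$ in Definition \ref{formula} is never constant. Thus $\alpha$ is a continuous semi-algebraic map from each piece to $\prod_S\Sp(S)$.

If all internal lengths are less than $1$, then $x^I|_A$ and $x^A$ differ by a translation and a positive dilation, so $\alpha(\omega)$ is the point $[x^I]\in C(I)$. Such $\omega$ are dense in the piece and in each of its faces $t_B=0$. Hence $\alpha$ takes values in $F(I)$ and respects the gluing of the pieces. Naturality is clear from the formulas.
\end{proof}

\begin{Prop}\label{operadic}
The maps $\alpha$ form a morphism of operads.
\end{Prop}
\begin{proof}
Let $\omega=\omega'\circ_B\omega''$, so that $t_B=1$. Let $A$ be the smallest vertex containing $S$. If $S\subset B$ then $A\subset B$, and $x^A$ is computed within $\omega''$. So $\alpha(\omega)^S=\alpha(\omega'')^S$. Otherwise $A$ corresponds to the smallest vertex of $\omega'$ containing the image of $S$ in $I/B$. By $(*)$, $\alpha(\omega)^S$ is then pulled back from the coordinate of $\alpha(\omega')$ at that image. This is the composition rule of $F$.
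\end{proof}

\begin{Prop}\label{homeo}
Each map $\alpha:WP(I)\to F(I)$ is a homeomorphism.
\end{Prop}
\begin{proof}
By (\ref{link}) and Lemma \ref{bij}, $\alpha$ is a bijection from the trees with all internal lengths less than $1$ onto $C(I)$. These sets freely generate $WP$ and $F$, so $\alpha$ is bijective by Proposition \ref{operadic}. Its source is compact and its target is Hausdorff.
\end{proof}

For the smoothness statement we need an infinitesimal form of Lemma \ref{extreme}. Tangent vectors at corners are not required to point inwards.

\begin{Lem}\label{infin}
Let $P=F$, $|I|\geq2$, $\rho\in(0,\infty)^I$ and $\lambda\in\R$. Suppose that the derivative of $(r,u)\mapsto\Gamma^r(u)$ along a tangent vector $(\lambda\rho,\xi)$ is a constant map $I\to V$. Then $\lambda=0$ and $\xi=0$.
\end{Lem}
\begin{proof}
A dot denotes the derivative along $\xi$. Let $y^S$ be the representative of $u^S$ with $\sum_i y^S_i=0$ and $\sum_i|y^S_i|^2=1$, and let $y=y^I$. On $F(I)$ we have
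\begin{equation}\label{restr}
y|_S=b_S+e_S\,y^S,
\end{equation}
where the mean $b_S\in V$ of $y|_S$ and the number $e_S=\sum_{i\in S}\langle y_i,y^S_i\rangle$ are smooth functions. Let $J$ be non-constant, with set of entries $S$. The Hessian of $N_J$ at $y^S$ is positive semidefinite, and its kernel in $V^S$ is spanned by $y^S$ and the constants. So $\dot\ell_J$ vanishes on this span, and $\dot\ell_J=0$ only if $\dot y^S=0$.

In particular $\dot\ell_J(y-\bar y_I)=0$ for all $J$. Pair the given derivative with $y-\bar y_I$. By (\ref{pair}) the contribution of $\xi$ vanishes, and we are left with
$$0=\lambda\sum_{j,k}(\rho_jr_k+r_j\rho_k)\,a_{jk},\qquad a_{jk}=\sum_i r_i\langle g_{ijk}(u),y_i-\bar y_I\rangle .$$
The vector $g_{ijk}(u)$ is a subgradient at $y_i$ of the convex function
$$f(w)=(|w-y_j|^2+|w-y_k|^2+|y_j-y_k|^2)^{1/2}.$$
This is clear for $u\in C(I)$ and follows in general by continuity. So $a_{jk}\geq\sum_ir_i(f(y_i)-f(\bar y_I))\geq0$ by Jensen's inequality. Moreover $\sum_{j,k}r_jr_ka_{jk}=\phi_I(y)>0$ by (\ref{pair}). Hence $\lambda=0$.

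The derivative of $\Gamma^r(u)$ is now a constant with barycentre $0$. So it vanishes, and $\sum_Jr_J\dot\ell_J=0$. Evaluate this sum on $\dot y$. If $J$ is non-constant and lies in a level set of $y$, then $e_S(u)=0$. Differentiating (\ref{restr}) gives $\dot y|_S=\dot b_S+\dot e_Sy^S$, so $\dot\ell_J(\dot y)=0$. If $J$ does not lie in a level set, then $\ell_J=dN_J(y)$ near $u$. So $\dot\ell_J=H(\dot y,\cdot)$, where $H$ is the positive semidefinite Hessian of $N_J$ at $y$. It follows that each of these terms $H(\dot y,\dot y)$ is zero, and hence that $\dot\ell_J=0$ for these $J$.

Therefore $\sum_{J\in A^3}r_J\dot\ell_J=0$ for each level set $A$ of $y$. The level sets are proper subsets of $I$, and we repeat the last paragraph with $A$ and $y^A$ in place of $I$ and $y$. Eventually $\dot\ell_J=0$ for all $J$. Then $\dot y^S=0$ for all $|S|\leq3$, and $\xi=0$ by Fact \ref{ft}.
\end{proof}

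\begin{Prop}\label{smooth}
For $P=F$ the map $\alpha$ is a smooth embedding on each piece.
\end{Prop}
\begin{proof}
The formulas are smooth, as all masses are at least $1$. The pieces inject into $WF(I)$ because the compositions of $F$ are injective. So it suffices to show that a tangent vector $\xi$ to a piece with $d\alpha(\xi)=0$ is zero.

Suppose first that all internal lengths are less than $1$. By (\ref{link}) we can extend $\xi$ by variations of $c_I$ and $h_I$ so that $\dot c_{\{i\}}=0$ for all $i$. Let $A$ be a vertex such that $\dot c_B=0$ and $\dot h_B=0$ for all $B\in T$ strictly contained in $A$. By (\ref{dendro}), for $B\in\In(A)$ the weight $r_B(h_A)$ has derivative $\dot h_A/(2r_B(h_A))$, and $\Gamma^{r(h_A)}(u_A)$ has the constant derivative $-\dot c_A$. Lemma \ref{infin} gives $\dot h_A=0$ and $\dot u_A=0$, and then $\dot c_A=0$. By induction from the leaves, $\xi=0$.

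Now let $B\in\In(A)$ be an internal edge of length $1$. Choose $i,j$ in different blocks of $\In(B)$, and $k\in A-B$. The smooth function $(y_i-y_j)/N_{ijk}(y)$ on $\Sp(\{i,j,k\})$ pulls back under $\alpha$ to
$$(1-t_B)\,(x^B_i-x^B_j)/N_{ijk}(x^A).$$
Since $x^B_i\neq x^B_j$, we get $\dot t_B=0$. So $\xi$ is tangent to the face on which all these edges keep length $1$. On this face $\alpha$ is a product of the maps $\alpha$ for the subtrees obtained by cutting these edges, followed by a composition of $F$. By the first case and Fact \ref{ft}, $\xi=0$.
\end{proof}

Theorem \ref{main} is the conjunction of Propositions \ref{welldef}, \ref{operadic}, \ref{homeo} and \ref{smooth}.

\medskip

The operads $F_n$ and $K_n$ have two further structures: an action of $GL_n(\R)$, and maps that forget points. For $n\geq2$ neither can be added to Theorem \ref{main}, whatever operad is used for the labels. If an operad $P$ has forgetful maps $P(3)\to P(2)$, then those of $WP$ are their composites with $\epsilon$, because $WP(2)=P(2)$.

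\begin{Prop}\label{sharp}
\leavevmode
\begin{itemize}
\item[(i)] Let $G$ be a subgroup of $GL_n(\R)$. There is a $G$-operad $P$ with an equivariant isomorphism $WP\cong F_n$ if and only if $G$ is conjugate to a subgroup of $\R_{>0}\cdot O(n)$.
\item[(ii)] For $n\geq2$ no isomorphism $WP\cong F_n$ commutes with the three forgetful maps from arity $3$ to arity $2$.
\end{itemize}
\end{Prop}
\begin{proof}
(i) The condition is sufficient by Theorem \ref{main}. Conversely, the edge length gives a continuous $G$-invariant function $F_n(3)\to[0,1]$ that equals $1$ exactly on the boundary. So no orbit in $C(3)$ accumulates at the boundary. Suppose that the group $G'=\{|\det g|^{-1/n}g:\ g\in G\}$ is unbounded. Then some sequence $g_k/\|g_k\|$ tends to a singular matrix $L\neq0$. Choose $a\neq0$ with $La=0$, and $b$ with $Lb\neq0$. The orbit of the configuration $(0,a,b)$ accumulates at the boundary, a contradiction. So $G'$ has compact closure, and it preserves an inner product.

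(ii) The non-collinear configurations are dense in $F_n(3)$, and each is the only point of $F_n(3)$ with its three images in $F_n(2)$. In $WP(3)$ the trees with an edge of length in $(0,1)$ form a non-empty open set. No point of this set is determined by its images, since changing the length does not affect them.
\end{proof}

\medskip

We turn to Theorem \ref{general}, so $M$ and $P$ are now arbitrary $G$-operads of compact Hausdorff spaces. For $0\leq t\leq 1$ let $W_tP\subset WP$ consist of the trees with all lengths at most $t$. It is an operad under grafting along an edge of length $t$. We have $W_0P=P$, and rescaling gives $W_tP\cong WP$ for $t>0$. For an equivariant operad map $q:M\to P$ consider the mapping cylinders
$$X_t(I)=P(I)\cup([0,t]\times\de M(I)),\qquad (0,x)\sim q(x),$$
and put $X(I)=X_1(I)$. A {\em stretching} of $q$ in arity $I$ is a $G\times\Sigma_I$-equivariant homotopy $f_t:M(I)\to X(I)$ such that $f_0=q$, $f_t(x)=(t,x)$ for $x\in\de M(I)$, and $f_t$ is a homeomorphism onto $X_t(I)$ for $t>0$. No compatibility between different arities is required. The next lemma abstracts the induction of \cite{Sal}, which also sorts the trees by their longest edge.

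\begin{Lem}\label{stretch}
Let $M$ be free as an operad of sets. If $q$ has stretchings in all arities less than $|I|$, then $X(I)\cong WP(I)$. If it has stretchings in all arities, then $M\cong WP$ as $G$-operads.
\end{Lem}
\begin{proof}
We construct by induction on the arity equivariant homotopies $\beta_t:M(I)\to WP(I)$ such that $\beta_0=q$ and, for $t>0$, $\beta_t$ is an operad isomorphism onto $W_tP$. Suppose this is done in arities less than $|I|$.

For $x\circ_Ax'\in\de M(I)$ let $b_t(x\circ_Ax')$ be the grafting of $\beta_t(x)$ and $\beta_t(x')$ along an edge of length $t$. This is well defined because $M$ is free and $\beta_t$ respects composition in lower arities. It is continuous on $[0,1]\times\de M(I)$, which is a quotient of the compact space $\coprod_A[0,1]\times M(I/A)\times M(A)$. We have $b_0=q$. For $t>0$ both $M$ and $W_tP$ are free, so $b_t$ is a bijection onto the decomposables of $W_tP(I)$. These are the trees whose longest edge has length $t$.

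So the map $\gamma:X(I)\to WP(I)$ that is the identity on $P(I)$ and sends $(t,x)$ to $b_t(x)$ is a continuous bijection, hence a homeomorphism. It is equivariant and carries $X_t(I)$ onto $W_tP(I)$. Given a stretching in arity $I$, put $\beta_t=\gamma f_t$. This extends $b_t$, so it respects composition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}(a)]
Every operad $WP$ is collared: let $\kappa(s,\cdot)$ multiply all lengths by $1-s/2$. It remains to show that a collared operad $M$ is isomorphic to $WM$. Let $q$ be the identity, so that $X(I)=M^+(I)$, and write $(-s,x)$ for $\kappa(s,x)$. Put $k_t(s,x)=(s+t(1+s),x)$ for $-1\leq s\leq0$, and let $k_t$ be the identity on the rest of $M(I)$. Then $k_t$ is a stretching, and Lemma \ref{stretch} applies.
\end{proof}

For part (b) we quote the following results from the topology of manifolds.

\begin{Fact}\label{top}
\leavevmode
\begin{itemize}
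\item[(i)] The complement of a cellular set in a manifold is homeomorphic to the complement of a point \cite{Dav}. A proper map with cellular fibres from a manifold without boundary onto a polyhedron is a homotopy equivalence over each open subset \cite{Lacher}.
\item[(ii)] A polyhedron in which the link of every point is homotopy equivalent to $S^{d-1}$ is a topological $d$-manifold (Edwards, Freedman; see \cite[\S10.4]{Davis}).
\item[(iii)] Let $f$ be a proper map with cellular fibres between metric $d$-manifolds without boundary, and $\delta$ a positive continuous function on its source. There is a homeomorphism whose distance from $f$ is pointwise less than $\delta$ (Armentrout, Siebenmann, Quinn; see \cite{Sieb}, and \cite{Quinn} for $d=4$).
\item[(iv)] The boundary of a compact manifold has a collar \cite{Brown}, and the group of homeomorphisms fixing the boundary is locally contractible \cite{EK}.
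\end{itemize}
\end{Fact}

\begin{proof}[Proof of Theorem \ref{general}(b)]
Suppose that $M=WP$. Then $WP(I)$ is a manifold, so it is locally polyhedral. Take $q=\epsilon$. Identify $M^+(I)$ with the space of trees with lengths in $[0,2]$, by sending $(s,x)$ to the tree $x$ rescaled by $1+s$. Applying the function $\max(0,t-1)$ to all lengths defines a map $M^+(I)\to M(I)$. Its fibres over the interior subset $P(I)\subset M(I)$ are the fibres of $\epsilon$. This map is a uniform limit of homeomorphisms, as we see by approximating the function with increasing homeomorphisms $[0,2]\to[0,1]$. So its fibre over an interior point is cellular: take a shrinking sequence of balls around the point, and pull them back by increasingly good approximations.

Conversely, assume the two conditions. We construct stretchings of $q$ by induction on the arity. We drop $I$ from the notation and put $d=\dim M$. By Lemma \ref{stretch}, $X\cong WP$ is locally polyhedral. Let $Q:M^+\to X$ be given by $q$ on $M$ and by the identity on the cylinder. It restricts to a proper map with cellular fibres from the interior of $M^+$ onto $X^\circ=X-(\{1\}\times\de M)$.

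Let $U$ be an open conical neighbourhood of a point $z\in X^\circ$. By Fact \ref{top}(i), $Q^{-1}(U)$ is a contractible $d$-manifold, and $U-\{z\}$ is homotopy equivalent to the complement of a point in it. So the link of $z$ is homotopy equivalent to $S^{d-1}$. By Fact \ref{top}(ii), $X$ is a compact $d$-manifold with boundary $\{1\}\times\de M$.

The group $\Sigma_I$ acts freely on $M^+$ and $X$. So the map $\bar Q$ induced on the quotient manifolds again has cellular fibres over the interior. Apply Fact \ref{top}(iii) to the interiors, with functions $\delta$ that tend to $0$ at the boundary. This shows that $\bar Q$ is the uniform limit of a sequence of homeomorphisms that agree with it on the boundary. By Fact \ref{top}(iv), after passing to a subsequence, consecutive terms are joined by isotopies relative to the boundary whose diameters tend to $0$. Concatenate these isotopies and lift to the coverings. We obtain an equivariant homotopy $Q_t:M^+\to X$, relative to the boundary, such that $Q_0=Q$ and $Q_t$ is a homeomorphism for $t>0$.

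A collar of $M/\Sigma_I$ lifts to an equivariant collar of $M$. Let $k_t:M\to M^+$ be the associated homotopy from part (a). Let $s_t$ multiply the cylinder coordinate by $t$, on both $M^+$ and $X$. For $t>0$ put
$$f_t=s_t\,Q_t\,s_t^{-1}k_t .$$
This is an equivariant homeomorphism $M\to X_t$ that sends $x\in\de M$ to $(t,x)$. The maps $s_t$ of the compact metrizable space $X$ are equicontinuous, and $Q_t\to Q$ uniformly as $t\to0$. So the distance between $f_t$ and $s_tQs_t^{-1}k_t=Qk_t$ tends uniformly to $0$. Since $Qk_t\to q$, setting $f_0=q$ gives a stretching. Lemma \ref{stretch} completes the proof.
\end{proof}

\begin{Rem}
The isomorphisms of Theorem \ref{general}(b) come from approximation theorems. They are not explicit, and we do not claim that they can be made $O(n)$-equivariant, so that theorem does not replace Theorem \ref{main}. The inverse of $\alpha$, on the other hand, involves no choices. It is computed by the fusion process of Lemma \ref{bij}, which takes at most $|I|-1$ steps.
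\end{Rem}

\end{document}
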